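\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{cit}[theorem]{Citation}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MA}{\mathcal{MA}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Virtual and singular braid groups]{Virtual braid groups, singular braid groups, and finiteness properties of commutator subgroups}
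\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $n\ge 2$, the commutator subgroup of the virtual braid group $VB_n$ is finitely presented if and only if $n\ge 5$. This settles a problem of Bardakov, Gongopadhyay and Neshchadim. More generally, its finiteness length is the first degree in which the cycle-free chessboard complex has reduced homology, and this differs from $(2n-4)/3$ by less than one. For every finite index subgroup of $VB_n$, the BNSR-invariants are dense up to this degree and empty above it. We also compute all the BNSR-invariants of the singular braid group $SG_n$ for $n\ge3$. Its commutator subgroup has finiteness length $\lfloor (n-2)/3\rfloor$, and so is finitely presented if and only if $n\ge 8$. The proofs use Deligne complexes to reduce to the topology of chessboard and matching complexes.
\end{abstract}

\maketitle
\thispagestyle{empty}

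\section*{Introduction}

A group is of \emph{type $\F_m$} if it has a classifying space with finitely many cells in each dimension up to $m$, so $\F_1$ means finitely generated and $\F_2$ means finitely presented. Type $\F_m$ implies its homological counterpart, \emph{type $\FP_m$}. The largest $m$ for which a group is of type $\F_m$ is its \emph{finiteness length}. For a subgroup of $G$ that contains the commutator subgroup $G'$, these properties can be read off from the Bieri--Neumann--Strebel--Renz (BNSR) invariants $\Sigma^m(G)$ and $\Sigma^m(G;\Z)$ \cite{BNS87,BR88,Ren88}.

Here we consider two enlargements of the braid group $B_n$. In the \emph{virtual braid group} $VB_n$, which underlies Kauffman's theory of virtual knots \cite{Kau99}, strands are allowed to cross virtually. In the \emph{singular braid group} $SG_n$ \cite{FKR98} they are allowed to meet in double points.

Bardakov, Gongopadhyay and Neshchadim proved that $VB_3'$ is not finitely generated and that $VB_n'$ is finitely generated for $n\ge 4$. They asked whether it is true that $VB_n'$ is not finitely presented for $n\ge 4$ \cite[Theorem~1.1 and Problem~1]{BGN19}. The question is recorded as still open in \cite{KNNS23}. The answer turns out to be yes for $n=4$ and no for every larger $n$.

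To state the full result, let $\Omega_n$ be the finite simplicial complex whose vertices are the arrows $i\to j$ between distinct elements of $[n]=\{1,\dots,n\}$, and whose simplices are the vertex-disjoint unions of directed paths. This is the \emph{cycle-free chessboard complex}, which arose in the study of symmetric homology of algebras \cite{AF07,VZ09}. Let $c_n$ be the least $d$ such that $\rH_d(\Omega_n;\Z)\ne 0$.

\begin{thmA}
Let $n\ge 2$. The group $VB_n'$ is finitely presented if and only if $n\ge 5$. More generally, $VB_n'$ is of type $\F_{c_n}$ but not of type $\FP_{c_n+1}$, and
\[
\left\lfloor \frac{2n-4}{3}\right\rfloor\le c_n\le \left\lceil \frac{2n-4}{3}\right\rceil .
\]
\end{thmA}

The bounds coincide when $n\equiv 2 \pmod 3$, and for $n=2,\dots,8$ the values of $c_n$ are $0,0,1,2,2,3,4$. For the remaining $n$ we do not decide in general between the two possible values.

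Passing to a finite index subgroup, for instance to the pure virtual braid group, can produce many more characters. None of them has a kernel with better finiteness properties.

\begin{thmB}
Let $n\ge 2$ and let $H$ have finite index in $VB_n$. If $m\le c_n$ then $\Sigma^m(H)$ is dense in the character sphere $S(H)$. If $m>c_n$ then $\Sigma^m(H)=\Sigma^m(H;\Z)=\emptyset$.
\end{thmB}

Ershov and Zaremsky found a similar passage from dense to empty for the McCool groups \cite{EZ25}.

For singular braids, Dey and Gongopadhyay proved that for $n\ge 3$ the group $SG_n'$ is finitely generated if and only if $n\ge 5$ \cite{DG18}. In this case we obtain all the invariants explicitly. The character sphere of $SG_n$ is a circle, and we write $\ell$ for the character that counts singular crossings with sign.

\begin{thmC}
Let $n\ge 3$ and $\nu_n=\lfloor (n-2)/3\rfloor$. Then
\[
\Sigma^m(SG_n)=\Sigma^m(SG_n;\Z)=
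\begin{cases} S(SG_n) & \text{if } m\le \nu_n,\\ S(SG_n)\setminus\{[\ell],[-\ell]\} & \text{if } m>\nu_n.\end{cases}
\]
Hence $SG_n'$ is of type $\F_{\nu_n}$ but not of type $\FP_{\nu_n+1}$, and it is finitely presented if and only if $n\ge 8$.
\end{thmC}

Both groups have the form $A\rtimes Q$, where $A$ is an Artin group whose generators are permuted by $Q$. In the singular case $A$ is infinitely generated. The idea that the nerve of an Artin group governs the finiteness properties of its kernels is due to Bestvina and Brady \cite{BB97}, and was developed in \cite{MMV98,MMV01,EM24}; see \cite{AEM26} for recent related work. Our criterion, Proposition~\ref{prop:criterion}, is a version of this idea for finite index subgroups of $A\rtimes Q$. Its negative half is a Novikov homology analog of the computations of $\ell^2$-homology and homology growth in \cite{DL03,AOS21,FHL24}. To apply it we identify the two nerves, and then use connectivity theorems of Vre\'cica--\v{Z}ivaljevi\'c \cite{VZ09} and Bux--Fluch--Marschler--Witzel--Zaremsky \cite{BFMWZ16}, together with a theorem of Bouc \cite{Bou92}.

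Section~\ref{sec:bnsr} collects what we need about BNSR-invariants. Section~\ref{sec:groups} describes the groups and their nerves, and Section~\ref{sec:deligne} proves the criterion. The topology of the nerves is treated in Section~\ref{sec:nerves}, and the main theorems are deduced in Section~\ref{sec:proofs}.

\section{BNSR-invariants and Novikov homology}\label{sec:bnsr}

Throughout this section $H$ is a group of type $\F_\infty$, that is, of type $\F_m$ for all $m$.

\subsection{BNSR-invariants}

A \emph{character} of $H$ is a homomorphism $\chi\colon H\to\R$. The \emph{character sphere} $S(H)$ consists of the classes $[\chi]$ of non-zero characters up to positive multiples.

\begin{definition}[BNSR-invariants]
Let $Y$ be the universal cover of a classifying space for $H$ with finite skeleta. Given $\chi\neq 0$, choose a continuous $h\colon Y\to\R$ with $h(gy)=\chi(g)+h(y)$ for all $g\in H$ and $y\in Y$. Then $[\chi]\in\Sigma^m(H)$ if for every $t$ there is $s\le t$ such that the inclusion $h^{-1}[t,\infty)\to h^{-1}[s,\infty)$ is trivial on $\pi_k$ for all $k<m$. Using reduced integral homology instead defines $\Sigma^m(H;\Z)$. For $m=0$ both sets equal $S(H)$.
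\end{definition}

\begin{cit}\cite{BR88,Ren88}\label{cit:BR}
The sets $\Sigma^m(H)\subseteq\Sigma^m(H;\Z)$ are open in $S(H)$. A subgroup $N$ with $H'\le N\le H$ is of type $\F_m$ if and only if $[\chi]\in\Sigma^m(H)$ for all non-zero $\chi$ vanishing on $N$. The same holds with $\FP_m$ and $\Sigma^m(H;\Z)$.
\end{cit}

We will use two sufficient conditions for membership.

\begin{cit}\cite[Lemma~2.1]{MMV98}\label{cit:center}
If $\chi$ is non-zero on the center of $H$ then $[\chi]\in\Sigma^m(H)$ for all $m$.
\end{cit}

\begin{cit}\cite{Mei97}, \cite[Section~3]{MMV98}\label{cit:meinert}
Let $H$ act cocompactly on an $(m-1)$-connected simplicial complex, with each simplex fixed pointwise by its stabilizer. Suppose that every simplex stabilizer $P$ is of type $\F_\infty$ and satisfies $\chi|_P\ne0$ and $[\chi|_P]\in\Sigma^m(P)$. Then $[\chi]\in\Sigma^m(H)$.
\end{cit}

\subsection{Novikov homology}

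The \emph{Novikov ring} $\Lambda_\chi$ consists of the formal sums $\sum_{g\in H}n_g g$ with $n_g\in\Z$ such that, for each $t\in\R$, only finitely many $g$ have $n_g\ne0$ and $\chi(g)\le t$. We regard it as a right $\Z H$-module. The following extends a theorem of Sikorav.

\begin{cit}\cite[Appendix]{Bie07}, \cite[Theorem~5.3]{Fis24}\label{cit:novikov}
If $[\chi]\in\Sigma^m(H;\Z)$ then $\Tor_i^{\Z H}(\Lambda_\chi,\Z)=0$ for all $i\le m$.
\end{cit}

Some conventions put $-\chi$ on one side of this statement. This will not matter, since all our hypotheses are symmetric in $\chi$ and $-\chi$.

\begin{lemma}\label{lem:novikov}
Let $P\le H$.
\begin{enumerate}
\item If $\chi$ is non-zero on the center of $P$, then $\Tor_i^{\Z P}(\Lambda_\chi,\Z)=0$ for all $i$.
\item If $\chi(P)=0$ and $M$ is a non-zero left $\Z P$-module, then $\Lambda_\chi\otimes_{\Z P}M\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
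For (1), choose $z$ central in $P$ with $\chi(z)>0$. The element $1-z$ is central in $\Z P$, so its actions on $\Lambda_\chi$ and on $\Z$ induce the same map on $\Tor$. It acts on $\Z$ as zero, and it is a unit of $\Lambda_\chi$, with inverse $\sum_{k\ge0}z^k$. Hence the $\Tor$ groups vanish.

For (2), since $\chi(P)=0$ an element of $\Lambda_\chi$ has only finitely many terms in $P$. Discarding all other terms gives a retraction $\Lambda_\chi\to\Z P$ of right $\Z P$-modules. So $M$ is a direct summand of the abelian group $\Lambda_\chi\otimes_{\Z P}M$.
\end{proof}

\section{Virtual and singular braid groups}\label{sec:groups}

\subsection{Artin groups with symmetries}

Let $(m_{st})$ be a Coxeter matrix on a non-empty set $S$, which may be infinite. The \emph{Artin group} $A$ has generating set $S$. For each $s\neq t$ with $m_{st}<\infty$ it has the relation $sts\cdots=tst\cdots$, with $m_{st}$ letters on each side. A finite set $T\subseteq S$ is \emph{spherical} if the corresponding Coxeter group is finite. The non-empty spherical sets are the simplices of the \emph{nerve} $L$.

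We recall some classical facts. The subgroup $A_T=\langle T\rangle$ is the Artin group on $T$, and $A_T\cap S=T$ \cite{vdL83}. If $T$ is spherical then $A_T$ has a finite classifying space \cite{Del72}. If moreover $T\ne\emptyset$, we write $z_T$ for the square of the Garside element of $A_T$. It is represented by a non-empty positive word, it is central in $A_T$, and it is fixed by every permutation of $T$ that preserves the Coxeter matrix \cite{BS72,Del72}.

The \emph{Deligne complex} $D$ is the geometric realization of the poset of cosets $aA_T$, with $a\in A$ and $T$ spherical (possibly empty), ordered by inclusion. For finite $S$, Charney and Davis proved that $D$ is contractible if and only if $A$ satisfies the $K(\pi,1)$ conjecture, and that this holds when $A$ is right-angled \cite{CD95}.

\begin{definition}[Admissible]
Let a group $Q$ act on $S$ preserving the Coxeter matrix, and hence act on $A$. We call the decomposition $G=A\rtimes Q$ \emph{admissible} if
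\begin{enumerate}
\item $D$ is contractible,
\item there are finitely many $Q$-orbits of spherical sets, and
\item the setwise stabilizer $Q_T$ of each spherical set $T$ is of type $\F_\infty$. This includes $Q_\emptyset=Q$.
\end{enumerate}
We write $\ell\colon G\to\Z$ for the character with $\ell(Q)=0$ and $\ell(s)=1$ for all $s\in S$.
\end{definition}

\subsection{Virtual braid groups}

The group $VB_n$ is generated by the braid group $B_n=\langle\sigma_1,\dots,\sigma_{n-1}\rangle$ and the symmetric group $S_n=\langle\rho_1,\dots,\rho_{n-1}\rangle$, where $\rho_i=(i\;\,i{+}1)$, subject to
\[
\sigma_i\rho_j=\rho_j\sigma_i\quad(|i-j|\ge2),\qquad \rho_i\rho_{i+1}\sigma_i=\sigma_{i+1}\rho_i\rho_{i+1}.
\]
Killing the $\sigma_i$ gives a retraction onto $S_n$, with kernel denoted $KB_n$. Thus $VB_n=KB_n\rtimes S_n$. The presentation below is due to Rabenda, and the last sentence to Godelle and Paris.

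\begin{cit}\cite{BaBe09}, \cite[Section~6]{GP12}\label{cit:KB}
The group $KB_n$ is the Artin group with generators $\delta_{ij}$, for distinct $i,j\in[n]$, and relations
\[
\delta_{ij}\delta_{kl}=\delta_{kl}\delta_{ij},\qquad \delta_{ij}\delta_{jk}\delta_{ij}=\delta_{jk}\delta_{ij}\delta_{jk},
\]
where different letters denote different indices. We have $\delta_{i,i+1}=\sigma_i$, and $S_n$ acts by permuting indices. This Artin group satisfies the $K(\pi,1)$ conjecture.
\end{cit}

\begin{lemma}\label{lem:VB}
For $n\ge 2$ the decomposition $VB_n=KB_n\rtimes S_n$ is admissible, with nerve $\Omega_n$.
\end{lemma}

\begin{proof}
The Deligne complex is contractible by Citation~\ref{cit:KB}. The other two conditions hold because the generating set and $S_n$ are finite.

View $\delta_{ij}$ as the arrow $i\to j$. Two distinct arrows have label $\infty$ exactly when they have the same tail, have the same head, or are opposite. So a set of arrows contains no pair with label $\infty$ exactly when it is a vertex-disjoint union of directed paths and directed cycles of length at least three. These paths and cycles correspond to the components of its Coxeter diagram. A path with $k$ arrows gives the finite type $\mathsf{A}_k$, and a cycle with $k$ arrows gives the affine type $\widetilde{\mathsf{A}}_{k-1}$. Hence the set is spherical if and only if there are no cycles.
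\end{proof}

The abelianization of $VB_n$ is $\Z\times\Z/2\Z$, so $S(VB_n)=\{[\ell],[-\ell]\}$.

\subsection{Singular braid groups}

The group $SG_n$ is generated by $B_n$ and elements $\tau_1,\dots,\tau_{n-1}$, subject to
\[
\tau_i\tau_j=\tau_j\tau_i\ \ (|i-j|\ge2),\qquad \sigma_i\tau_j=\tau_j\sigma_i\ \ (|i-j|\ne1),\qquad \sigma_i\sigma_j\tau_i=\tau_j\sigma_i\sigma_j\ \ (|i-j|=1).
\]
Its abelianization is free abelian on the images of $\sigma_1$ and $\tau_1$.

Regard $B_n$ as the mapping class group of a disk with marked points $1,\dots,n$ on a horizontal line. An \emph{arc} is an isotopy class of embedded paths joining two distinct marked points and avoiding the others. Let $a_i$ be the straight arc from $i$ to $i+1$. The \emph{arc matching complex} $\MA_n$ is the flag complex whose vertices are the arcs, two being adjacent if they can be realized disjointly, endpoints included. Let $R_n$ be the right-angled Artin group with nerve $\MA_n$.

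\begin{cit}\cite[Section~2]{Par04}\label{cit:paris}
There is an isomorphism $SG_n\cong R_n\rtimes B_n$ that is the identity on $B_n$ and sends $\tau_i$ to the generator $a_i$.
\end{cit}

Paris states this for the singular braid monoid, and we have passed to enveloping groups. He indexes the generators by squares of half twists, and two distinct such squares commute exactly when their arcs are disjoint. He also uses $\sigma_i\tau_i$ in place of $\tau_i$. This is harmless, since $\tau_i\mapsto\sigma_i\tau_i$ defines an automorphism fixing $B_n$.

\begin{lemma}\label{lem:SG}
For $n\ge3$ the decomposition $SG_n=R_n\rtimes B_n$ is admissible, with nerve $\MA_n$.
\end{lemma}

\begin{proof}
The Deligne complex of $R_n$ is the directed union of the Deligne complexes of the subgroups generated by finite sets of arcs. These are contractible, so it is too. For each $k\le n/2$ the group $B_n$ is transitive on systems of $k$ disjoint arcs. Collapsing each arc to a marked point maps the stabilizer of such a system onto a finite index subgroup of $B_{n-k}$. The kernel is the free abelian group generated by the $k$ half twists. So the stabilizer is of type $\F_\infty$.
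\end{proof}

\section{The action on the Deligne complex}\label{sec:deligne}

Fix an admissible $G=A\rtimes Q$ with nerve $L$. It acts on $D$ by $(a,q)\cdot bA_T=a\,q(b)A_{qT}$. Let $D_0$ be the invariant subcomplex spanned by the cosets $aA_T$ with $T\ne\emptyset$.

\begin{observation}\label{obs:cones}
The complex $D$ is obtained from $D_0$ by coning off one copy of the barycentric subdivision of $L$ for each $a\in A$.
\end{observation}

\begin{proof}
The vertices outside $D_0$ are the singletons $\{a\}$, and no two of them are adjacent. The link of $\{a\}$ is spanned by the cosets $aA_T$, one for each simplex $T$ of $L$.
\end{proof}

\begin{lemma}\label{lem:stabs}
The action of $G$ on $D$ is cocompact. Every simplex stabilizer fixes its simplex pointwise and is of type $\F_\infty$. The stabilizer of a simplex of $D_0$ has a conjugate of some $z_T$ in its center. Moreover, $G$ is of type $\F_\infty$.
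\end{lemma}

\begin{proof}
Every simplex is an $A$-translate of a chain $A_{T_0}\subsetneq\dots\subsetneq A_{T_p}$. There are finitely many $Q$-orbits of sets $T_p$, and each $T_p$ is finite, so the action is cocompact. The action preserves the partial order, so an element stabilizing a chain fixes each of its terms. The stabilizer of the above chain is therefore
\[
A_{T_0}\rtimes(Q_{T_0}\cap\dots\cap Q_{T_p}).
\]
The second factor has finite index in $Q_{T_p}$, so this group is of type $\F_\infty$. If $T_0\ne\emptyset$ then $z_{T_0}$ commutes with both factors. Finally, a group acting cocompactly on a contractible complex with stabilizers of type $\F_\infty$ is of type $\F_\infty$ \cite{Bro87}.
\end{proof}

Now let $H$ be a finite index subgroup of $G$.

\begin{definition}[Regular character]
A character $\chi$ of $H$ is \emph{regular} if, for all $g\in G$,
\begin{enumerate}
\item $\chi$ vanishes on $H\cap gQg^{-1}$, and
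\item $\chi$ is non-zero on $H\cap g\langle z_T\rangle g^{-1}$ for every non-empty spherical $T$.
\end{enumerate}
\end{definition}

\begin{observation}\label{obs:regular}
The restrictions of $\pm\ell$ to $H$ are regular. If $Q$ is finite then the classes of regular characters are dense in $S(H)$.
\end{observation}

\begin{proof}
The first claim holds because $\ell(Q)=0$ and $\ell(z_T)>0$. If $Q$ is finite then condition (1) is automatic. The cyclic groups in condition (2) fall into finitely many $H$-conjugacy classes. The characters vanishing on a given class form a linear subspace of $\Hom(H,\R)$, which is proper because it does not contain $\ell|_H$. The complement of finitely many proper subspaces is dense.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\chi$ be a regular character of $H$.
\begin{enumerate}
\item If $L$ is $(m-1)$-connected then $[\chi]\in\Sigma^m(H)$.
\item If $\rH_d(L;\Z)\ne0$ for some $d<m$ then $[\chi]\notin\Sigma^m(H;\Z)$.
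\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:stabs} and regularity, the stabilizer $H_\sigma$ of any simplex $\sigma$ of $D_0$ is of type $\F_\infty$, and $\chi$ is non-zero on its center.

Suppose $L$ is $(m-1)$-connected. By Observation~\ref{obs:cones} the pair $(D,D_0)$ is $m$-connected. Since $D$ is contractible, $D_0$ is $(m-1)$-connected. Citation~\ref{cit:center} gives $[\chi|_{H_\sigma}]\in\Sigma^m(H_\sigma)$ for all simplices $\sigma$ of $D_0$. So Citation~\ref{cit:meinert} applies to the action of $H$ on $D_0$, and this proves (1).

For (2) we may take $d$ minimal. Write $\Lambda=\Lambda_\chi$, and choose a projective resolution $P_*$ of the right $\Z H$-module $\Lambda$. For an $H$-complex or pair of $H$-complexes $X$, let $\mathcal{H}_*(X)$ be the homology of the total complex of $P_*\otimes_{\Z H}C_*(X)$. The two spectral sequences of this double complex converge to $\mathcal{H}_*(X)$, and have
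\begin{equation}\label{eq:ss}
E^1_{p,q}=\Tor_q^{\Z H}(\Lambda,C_p(X))\qquad\text{and}\qquad E^2_{p,q}=\Tor_p^{\Z H}(\Lambda,H_q(X))
\end{equation}
respectively.

The module $C_p(D_0)$ is a direct sum of modules $\Z[H/H_\sigma]$. By Shapiro's lemma and Lemma~\ref{lem:novikov}(1),
\[
\Tor_q^{\Z H}(\Lambda,\Z[H/H_\sigma])\cong\Tor_q^{\Z H_\sigma}(\Lambda,\Z)=0
\]
for all $q$. Hence $\mathcal{H}_*(D_0)=0$. Since $D$ is contractible, the long exact sequence of the pair gives
\[
\Tor_*^{\Z H}(\Lambda,\Z)\cong\mathcal{H}_*(D)\cong\mathcal{H}_*(D,D_0).
\]
By Observation~\ref{obs:cones} we have $H_q(D,D_0)\cong\bigoplus_{a\in A}\rH_{q-1}(L)$, which vanishes for $q\le d$. The second spectral sequence in \eqref{eq:ss} therefore yields
\begin{equation}\label{eq:bottom}
\Tor_{d+1}^{\Z H}(\Lambda,\Z)\cong\Lambda\otimes_{\Z H}H_{d+1}(D,D_0).
\end{equation}

The stabilizer in $H$ of the vertex $\{1\}$ is $K=H\cap Q$. The vertices in its $H$-orbit contribute the direct summand $\Z H\otimes_{\Z K}\rH_d(L)$ to the $\Z H$-module $H_{d+1}(D,D_0)$. So the right side of \eqref{eq:bottom} has $\Lambda\otimes_{\Z K}\rH_d(L)$ as a direct summand. By regularity $\chi(K)=0$, so this summand is non-zero by Lemma~\ref{lem:novikov}(2). Since $d+1\le m$, Citation~\ref{cit:novikov} shows that $[\chi]\notin\Sigma^m(H;\Z)$.
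\end{proof}

\section{Topology of the nerves}\label{sec:nerves}

\subsection{The cycle-free chessboard complex}

We start with the theorem of Vre\'cica and \v{Z}ivaljevi\'c.

\begin{cit}\cite[Sections~7 and~8]{VZ09}\label{cit:VZ}
For $n\ge2$ the complex $\Omega_n$ is $(\lfloor(2n-1)/3\rfloor-2)$-connected. In particular it is simply connected for $n\ge5$. If $n=3k+2$ with $k\ge1$ then this bound is sharp, that is, $\rH_{2k}(\Omega_n;\Z)\ne0$.
\end{cit}

To bound $c_n$ from above for the other values of $n$, we rewrite the cochains of $\Omega_n$ algebraically. Let $U_n=\Z\langle x_1,\dots,x_n\rangle$ be the free associative ring. The commutator bracket makes $\mathfrak{u}_n=U_n/\Z1$ a Lie ring, with the non-empty words as a basis. Consider its Chevalley--Eilenberg complex $\bigwedge^*\mathfrak{u}_n$, with differential
\[
\partial(w_1\wedge\dots\wedge w_j)=\sum_{a<b}(-1)^{a+b+1}(w_aw_b-w_bw_a)\wedge w_1\wedge\dots\wedge\widehat{w_a}\wedge\dots\wedge\widehat{w_b}\wedge\dots\wedge w_j .
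\]
Let $E_*(n)$ be the subcomplex spanned by the wedges of words in which each letter occurs exactly once in total.

\begin{lemma}\label{lem:CE}
For any field $\mathbb{F}$ we have $H_j(E_*(n)\otimes\mathbb{F})\cong\rH^{\,n-j-1}(\Omega_n;\mathbb{F})$.
\end{lemma}

\begin{proof}
Read each word as a directed path. A generator $w_1\wedge\dots\wedge w_j$ of $E_j(n)$ then determines a simplex $\sigma$ of $\Omega_n$ with $r=n-j$ arrows. Every simplex, including the empty one, arises from a generator that is unique up to sign. Let $f_a$ be the index of the first letter of $w_a$, and list the other elements of $[n]$ as $v_1,\dots,v_r$. Each $v_i$ is the head of a unique arrow $e_i$ of $\sigma$. Put
\[
\theta(w_1\wedge\dots\wedge w_j)=\sgn(v_1,\dots,v_r,f_1,\dots,f_j)\,[e_1,\dots,e_r]^*,
\]
where $[e_1,\dots,e_r]^*$ is the cochain dual to the oriented simplex. This does not depend on the order of the $v_i$, and it is alternating in the $w_a$. So $\theta$ is an isomorphism from $E_j(n)$ to the augmented cochains of $\Omega_n$ in degree $r-1$.

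Up to a sign depending only on $r$, the coboundary is given by
\[
\delta[e_1,\dots,e_r]^*=\sum_e[e_1,\dots,e_r,e]^*,
\]
summed over the arrows $e$ that can be added to $\sigma$. These correspond to the ordered pairs $a\ne b$, with $e$ running from the last letter of $w_a$ to the first letter of $w_b$. The same pairs index the terms $\pm w_aw_b\wedge\cdots$ of $\partial(w_1\wedge\dots\wedge w_j)$.

To compare signs we may reorder the words so that $(a,b)=(1,2)$. The term is then $w_1w_2\wedge w_3\wedge\dots\wedge w_j$, and its image under $\theta$ is
\[
\sgn(v_1,\dots,v_r,f_2,f_1,f_3,\dots,f_j)\,[e_1,\dots,e_r,e]^* .
\]
Hence $\theta\partial=-\delta\theta$, and the lemma follows.
\end{proof}

By universal coefficients, $c_n$ is the least $d$ such that $\rH^d(\Omega_n;\mathbb{F})\ne0$ for some field $\mathbb{F}$.

\begin{lemma}\label{lem:upper}
Let $n\ge2$.
\begin{enumerate}
\item If $n$ is a sum of $j$ distinct positive integers then $c_n\le n-j-1$. In particular $c_n$ is finite.
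\item We have $c_{n+1}\le c_n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $S_n$ act on $E_*(n)\otimes\Q$ by permuting letters. The coinvariants in degree $j$ have a basis indexed by the partitions of $n$ into $j$ distinct parts, since exchanging two words of equal length acts by $-1$. The differential vanishes on coinvariants, since the terms containing $w_aw_b$ and $w_bw_a$ differ by a permutation of the letters and so cancel. Taking coinvariants is exact over $\Q$. Thus $H_j(E_*(n)\otimes\Q)\ne0$, and Lemma~\ref{lem:CE} applies.

For (2), consider the ring homomorphisms $U_n\to U_{n+1}\to U_n$ given by $x_n\mapsto x_nx_{n+1}$ and $x_{n+1}\mapsto1$ respectively, with all other letters fixed. Their composite is the identity. They induce homomorphisms of Lie rings $\mathfrak{u}_n\to\mathfrak{u}_{n+1}\to\mathfrak{u}_n$, and hence chain maps $E_*(n)\to E_*(n+1)\to E_*(n)$ whose composite is the identity. By Lemma~\ref{lem:CE}, the group $\rH^d(\Omega_n;\mathbb{F})$ embeds in $\rH^{d+1}(\Omega_{n+1};\mathbb{F})$ for all $d$ and $\mathbb{F}$.
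\end{proof}

\begin{proposition}\label{prop:omega}
For $n\ge2$ the complex $\Omega_n$ is $(c_n-1)$-connected, and
\[
\lfloor(2n-4)/3\rfloor\le c_n\le\lceil(2n-4)/3\rceil .
\]
For $n=2,\dots,8$ the values of $c_n$ are $0,0,1,2,2,3,4$.
\end{proposition}

\begin{proof}
Citation~\ref{cit:VZ} gives the lower bound, and also $c_{3k+2}=2k$ for $k\ge1$. Lemma~\ref{lem:upper}(1) shows that the lower bound is attained for $n=2,3,4,6,7$, using $j=1,2,2,3,3$ respectively. This gives the listed values. For $k\ge0$, Lemma~\ref{lem:upper}(2) now gives $c_{3k+3}\le2k+1$ and $c_{3k+4}\le2k+2$, which is the upper bound.

If $n\le4$ then $c_n\le1$, so being $(c_n-1)$-connected is a homological condition, which holds by the definition of $c_n$. If $n\ge5$ then $\Omega_n$ is simply connected, and we apply the Hurewicz Theorem.
\end{proof}

\subsection{The arc matching complex}

Recall that $\nu_n=\lfloor(n-2)/3\rfloor$.

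\begin{cit}\cite[Theorem~3.8]{BFMWZ16}\label{cit:MA}
The complex $\MA_n$ is $(\nu_n-1)$-connected.
\end{cit}

To see that this is sharp we compare with the \emph{matching complex} $M_n$. Its vertices are the two-element subsets of $[n]$, and its simplices are the families of pairwise disjoint such subsets. Taking endpoints defines a simplicial map $\pi\colon\MA_n\to M_n$.

For $k\geq 1$ with $3k\le n$, let
\[
Z_k=\{a_1,a_2\}*\{a_4,a_5\}*\dots*\{a_{3k-2},a_{3k-1}\}\subseteq\MA_n .
\]
This is a join of $k$ zero-spheres, so it is a $(k-1)$-sphere, and $\pi$ is injective on it. We also set $Z_0=\emptyset$.

\begin{cit}\cite{Bou92}, see also \cite[Sections~1 and~2]{SW07}\label{cit:bouc}
For $k\ge1$ the fundamental class of $\pi(Z_k)$ is non-zero in $\rH_{k-1}(M_{3k+1};\Z)$.
\end{cit}

For $k\ge2$ this class generates the group, which has order three. For $k=1$ the statement just says that $\{1,2\}$ and $\{2,3\}$ lie in different components of $M_4$.

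\begin{proposition}\label{prop:MA}
For $n\ge3$ we have $\rH_{\nu_n}(\MA_n;\Z)\ne0$.
\end{proposition}

\begin{proof}
If $n=3k$ or $n=3k+1$ then $\nu_n=k-1$. The class of $Z_k$ is non-zero, since its image under $\MA_n\to M_n\subseteq M_{3k+1}$ is non-zero.

Now let $n=3k+2$, so $k\ge 1$ and $\nu_n=k$. Let $b$ be the arc from $3k-2$ to $3k+2$ that passes above the marked points between them. The arcs $a_{3k-2},a_{3k-1},a_{3k},a_{3k+1},b$ are the sides of a pentagon. Two of them are disjoint exactly when they are not consecutive, so they span a $5$-cycle $C$ in $\MA_n$. All five are disjoint from the arcs of $Z_{k-1}$. Thus $Z=Z_{k-1}*C$ is a $k$-sphere in $\MA_n$, and $\pi$ is injective on it.

The link of $a_{3k+1}$ in $Z$ is $Z_k$, and the link of $e=\pi(a_{3k+1})$ in $M_n$ is $M_{3k}$. So the composite
\[
\rH_k(\MA_n)\to\rH_k(M_n)\to H_k(M_n,M_n\setminus\{e\})\cong\rH_{k-1}(M_{3k})
\]
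sends the class of $Z$ to the class of $\pi(Z_k)$, up to sign. The latter is non-zero by Citation~\ref{cit:bouc}.
\end{proof}

\section{Proofs of Theorems~A, B and C}\label{sec:proofs}

Combining Lemma~\ref{lem:VB} with Propositions~\ref{prop:criterion} and~\ref{prop:omega} gives the following.

\begin{corollary}\label{cor:VB}
Let $n\ge2$, let $H$ have finite index in $VB_n$, and let $\chi$ be a regular character of $H$. Then $[\chi]\in\Sigma^m(H)$ for $m\le c_n$, and $[\chi]\notin\Sigma^m(H;\Z)$ for $m>c_n$. \qed
\end{corollary}

\begin{proof}[Proof of Theorem~A]
The character sphere of $VB_n$ is $\{[\ell],[-\ell]\}$, and $\pm\ell$ are regular by Observation~\ref{obs:regular}. By Corollary~\ref{cor:VB} and Citation~\ref{cit:BR}, the group $VB_n'$ is of type $\F_{c_n}$ but not of type $\FP_{c_n+1}$. Proposition~\ref{prop:omega} gives the bounds on $c_n$, and shows that $c_n\ge2$ if and only if $n\ge5$.
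\end{proof}

\begin{proof}[Proof of Theorem~B]
Since $S_n$ is finite, the regular classes are dense in $S(H)$ by Observation~\ref{obs:regular}. If $m\le c_n$ then they all lie in $\Sigma^m(H)$. If $m>c_n$ then none of them lies in $\Sigma^m(H;\Z)$. This set is open, so it is empty, and hence so is its subset $\Sigma^m(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
The full twist in $B_n$ is the Dehn twist about the boundary of the disk. It fixes every arc, so by Citation~\ref{cit:paris} it is central in $SG_n$. A character $\chi$ takes the value $n(n-1)\chi(\sigma_1)$ on it. By Citation~\ref{cit:center}, every class other than $[\pm\ell]$ therefore lies in $\Sigma^m(SG_n)$ for all $m$.

The characters $\pm\ell$ are regular for the admissible decomposition of Lemma~\ref{lem:SG}, so Proposition~\ref{prop:criterion} applies to them. By Citation~\ref{cit:MA} their classes lie in $\Sigma^m(SG_n)$ for $m\le\nu_n$. By Proposition~\ref{prop:MA} they do not lie in $\Sigma^m(SG_n;\Z)$ for $m>\nu_n$. The statements about $SG_n'$ follow from Citation~\ref{cit:BR}, since $\nu_n\ge2$ if and only if $n\ge8$.
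\end{proof}

We end with two consequences. The first makes Theorem~B explicit for the \emph{pure virtual braid group} $VP_n$. This is the kernel of the map $VB_n\to S_n$ sending both $\sigma_i$ and $\rho_i$ to $(i\;\,i{+}1)$, and it contains every $\delta_{ij}^2$.

\begin{corollary}
Let $n\ge 2$ and let $\chi$ be a character of $VP_n$ with $\chi(\delta_{ij}^2)>0$ for all $i\ne j$. Then $[\chi]$ and $[-\chi]$ lie in $\Sigma^{c_n}(VP_n)$. If $\chi$ has image $\Z$, then its kernel is of type $\F_{c_n}$ but not of type $\FP_{c_n+1}$.
\end{corollary}

\begin{proof}
Since $VB_n=VP_n\rtimes S_n$, every conjugate of $\delta_{ij}^2$ in $VB_n$ is conjugate in $VP_n$ to some $\delta_{kl}^2$. For non-empty spherical $T$ the group $A_T$ is a product of braid groups, and $z_T$ is the product of their full twists. Thus $z_T$ is a non-empty product of conjugates of elements $\delta_{ij}^2$. It follows that $\chi$ is positive on every conjugate of $z_T$, so $\pm\chi$ are regular. Now apply Corollary~\ref{cor:VB} and Citation~\ref{cit:BR}.
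\end{proof}

The second concerns the \emph{welded braid group} $WB_n$, the quotient of $VB_n$ isomorphic to the group of symmetric automorphisms of the free group of rank $n$.

\begin{corollary}
For $n\ge3$, no finite index subgroup of $VB_n$ is isomorphic to a finite index subgroup of $WB_n$.
\end{corollary}

\begin{proof}
The abelianization of $WB_n$ is $\Z\times\Z/2\Z$, and Zaremsky proved that $WB_n'$ is of type $\F_{n-2}$ \cite[Theorem~B]{Zar18}. So every finite index subgroup of $WB_n$ maps onto $\Z$ with kernel of type $\F_{n-2}$. By Proposition~\ref{prop:omega} we have $c_n<n-2$. Hence, by Theorem~B and Citation~\ref{cit:BR}, no finite index subgroup of $VB_n$ has such a map.
\end{proof}

\end{document}
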